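\documentclass[10pt,aps,prd,twocolumn,amsmath,amssymb]{revtex4-2}
\allowdisplaybreaks
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\begin{document}

\title{Displacement- and laser-noise-free gravitational-wave detection
at the energetic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe a resonant gravitational-wave (GW) detector whose output contains neither laser noise nor the displacement of any optical element. Two Mach-Zehnder interferometers with common beam splitters are each enclosed in a pump and a signal Fabry-Perot cavity, and their folding mirrors are monitored by weak auxiliary beams. No rigid platforms or noiseless local oscillators are needed. For long arms at distance $R$ from the axis, the response at frequency $\Omega$ approaches $(\Omega R/c)^2$ times that of a Michelson detector with the same stored energy and bandwidth. At equal $R$, energy and bandwidth, the noise power is then 32 times lower than in the two-cavity scheme of Rakhubovsky and Vyatchanin, even if that scheme is given noiseless local oscillators. We also prove a sum rule which bounds the sensitivity of every passive network of single-mode beams that is free from displacement and laser noise. Our detector saturates it asymptotically, so the bound is sharp.
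\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Laser interferometers now observe gravitational waves (GWs) routinely, a decade after the first detection \cite{Abbott}. At low frequencies they are limited by the motion of their mirrors. Part of this motion is seismic, Newtonian or thermal. Part is driven by quantum radiation pressure, which together with shot noise sets the standard quantum limit \cite{Kimble}.

Kawamura and Chen observed that all such motion can be removed from the data while some GW signal is retained \cite{KC}. They extended this displacement-noise-free interferometry (DFI) to laser noise, and showed that no signal survives both cancellations if the test masses are collinear \cite{CK}. Chen \emph{et al.} then found a solution with simple mirrors: two bidirectional Mach-Zehnder interferometers on the edges of an octahedron \cite{Chen}. It has been tested in the laboratory \cite{Kokeyama} and adapted to space \cite{Wang}. Its response falls as $\Omega^2$ at low frequency $\Omega$, and it has no resonant gain. References \cite{CK,Chen} state that the exponent 2 is the best possible, and Refs.~\cite{CK,Wang} point to cavities as a way to recover signal.

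Rakhubovsky and Vyatchanin obtained a resonantly enhanced $\Omega^2$ response from two collinear Fabry-Perot cavities \cite{RV}. Their mirrors, lasers and detectors are fixed on rigid platforms. Their laser-noise cancellation also requires a noiseless homodyne reference (see Appendix~\ref{appB}). The double Michelson scheme of Ref.~\cite{TV} and the speed meter of Ref.~\cite{Vyat} use rigid platforms too, while the speed meter of Ref.~\cite{Nishizawa} suppresses mirror noise only near particular frequencies. The triangular cavity of Gefen \emph{et al.} \cite{Gefen} combines DFI with resonance, but leaves laser-noise suppression as its main open problem and optimization over architectures as another. The quantum bounds of that work are evaluated for a given optical layout. Proposals based on neutrons \cite{neutron} or on transitions between transverse modes \cite{Wu} use other observables and are outside our scope.

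Here we address both problems. We construct a resonant DFI in which every element moves independently and every phase reference is noisy. We then prove that the strain noise $S_h$ of any passive DFI with standing waves obeys
\begin{equation}\label{sumintro}
\int_0^\infty\frac{d\Omega}{2\pi}
\left(\frac{c}{\Omega R}\right)^4\frac{1}{S_h(\Omega)}
\le\frac{\omega_0\cE}{4\hbar}.
\end{equation}
Here $\omega_0$ is the optical frequency, $\cE$ is the stored energy, and $R$ is the radius of the apparatus transverse to the GW direction. Our detector comes arbitrarily close to equality.

The construction uses the shared beam splitters and counterpropagating beams of Ref.~\cite{Chen}, together with dual recycling \cite{Meers}. Its new elements are a signal cavity that resonates only the difference between the two directions of travel, and long folded arms with monitors. The bound is the DFI counterpart of the Mizuno, or energetic, limit for conventional detectors \cite{Mizuno,EQL,Pang}, which lacks the weight $(c/\Omega R)^4$.

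Section~\ref{simple} presents the geometry without cavities. Section~\ref{cavity} adds the cavities, and Sec.~\ref{exclusion} gives the noise-free output and its sensitivity. The bound is proved in Sec.~\ref{limit}, and Sec.~\ref{conclusion} discusses the scope of the results.

\section{Simplified single-pass model}\label{simple}

We work in the transverse-traceless gauge and to first order in all fluctuations, with time dependence $e^{-i\Omega t}$. We write $k=\omega_0/c$ and $q=\Omega/c$. As in Ref.~\cite{Chen}, light is a scalar wave and only perturbations of its phase are kept. Each optical element is thin, and all beams meet it at one point.

Consider a beam of length $\ell$ and direction $\mathbf n$ that leaves element $p$ and reaches element $p'$ at time $t$. It acquires the phase \cite{CK,Chen}
\begin{equation}\label{link}
\phi(t)=k\,\mathbf n\cdot\big[\bxi_{p'}(t)-\bxi_p(t-\ell/c)\big]
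+\frac k2\int_0^\ell h_{ij}n^in^j\,ds ,
\end{equation}
where $h_{ij}$ is evaluated along the ray. The displacements $\bxi_p$ are arbitrary and include those caused by radiation pressure.

Two 50/50 beam splitters $A$ and $B$ sit on the $z$ axis at $z=\mp(L/2+d)$, with their surfaces in the plane $x=0$. Four arms, labeled by $\mu,\nu=\pm1$, follow the paths $A\to a_{\mu\nu}\to b_{\mu\nu}\to B$. The folding mirrors are located at
\begin{equation}
a_{\mu\nu},\ b_{\mu\nu}:\quad
\left(\frac{\mu R}{\sqrt2},\ \frac{\nu R}{\sqrt2},\ \mp\frac L2\right).
\end{equation}
Each arm thus has a section of length $L$ parallel to the axis and two oblique sections of length $l=\sqrt{R^2+d^2}$. The oblique sections make an angle $\theta<\pi/2$ with the axis, where $\sin\theta=R/l$. We put $\sigma=\sin(\theta/2)$. The two arms with the same $\nu$ are mirror images in the plane $x=0$, so they form a Mach-Zehnder interferometer. Light travels through it in both directions.

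The normals of the four mirrors $a_{\mu\nu}$ meet the axis at one point, at distance $l_m=R/\cos(\theta/2)$ from each mirror. There we put a beam splitter $A'$, also in the plane $x=0$. With the mirrors $a_{\mu\nu}$ at normal incidence, it forms two Michelson interferometers, one for each $\nu$. We call them monitors. A beam splitter $B'$ does the same for the mirrors $b_{\mu\nu}$. We take $L\ne2(l-d)$, so that $A'$ and $B'$ do not coincide.

Each interferometer measures a difference between $\mu=1$ and $\mu=-1$. Subtracting the outputs for $\nu=\pm1$ gives the average
\begin{equation}
\langle\phi\rangle=\frac14\sum_{\mu,\nu}\mu\nu\,\phi_{\mu\nu}.
\end{equation}
The beam directions at any beam splitter have Cartesian components proportional to $\mu$, $\nu$ and $1$. Since $\langle\mu\rangle=\langle\nu\rangle=\langle1\rangle=0$, the displacements of all four beam splitters drop out of these averages.

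Let $\Phi_+$ and $\Phi_-$ be the averages for light going from $A$ to $B$ and from $B$ to $A$, referred to the time at which it crosses $z=0$. Let $M_a$ and $M_b$ be the averages of the monitor round-trip phases, referred to the time of reflection. An outward normal displacement $\zeta$ of a folding mirror lengthens the main arm by $2\sigma\zeta$ and the monitor round trip by $2\zeta$. With $Z_{a,b}=\langle\zeta^{a,b}\rangle$ and $\beta=qL/2$, Eq.~(\ref{link}) gives
\begin{align}
\Phi_\pm&=2k\sigma\big(Z_ae^{\pm i\beta}+Z_be^{\mp i\beta}\big)+H_\pm,
\label{Phi}\\
M_{a,b}&=2kZ_{a,b}+H_{a,b},\label{M}
\end{align}
where the terms $H$ are due to the GW.

The displacement part of $\Phi_--\Phi_+$ equals $-4ik\sigma\sin\beta\,(Z_a-Z_b)$. Therefore
\begin{equation}\label{Ct}
\tilde C=\Phi_--\Phi_++2i\sigma\sin\beta\,(M_a-M_b)
\end{equation}
contains no displacement at any frequency. The monitors enter with a weight that is small when $qL\ll1$, and for this reason they will need very little light.

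For a wave traveling along the axis, $h_{xy}=h_{yx}=h(t-z/c)$, write $\tilde C=\cH(\Omega)h(\Omega)$. Appendix~\ref{appA} shows that
\begin{align}
\cH={}&-2k\sin^2\theta\int_0^l\sin(\beta+qs)\sin(\beta+qs\cos\theta)\,ds
\nonumber\\
&+4k\sigma(1-\sigma^2)\sin\beta\int_0^{l_m}\!\sin(\beta-\sigma qs)\cos qs\,ds .
\label{Hexact}
\end{align}
In the long-wave approximation this becomes
\begin{equation}\label{Hlow}
\cH\simeq-k\Big(L+\frac{2d}3\Big)\left(\frac{\Omega R}{c}\right)^2 .
\end{equation}
For a long wave traveling along an arbitrary unit vector $\mathbf N$, one replaces $h$ by
\begin{equation}\label{pattern}
N_zh_{xy}-\tfrac12\big(N_xh_{yz}+N_yh_{xz}\big).
\end{equation}
At $L=0$ the two mirrors of each arm merge and the monitors are not needed. If also $d=R$, we recover the octahedron of Ref.~\cite{Chen}.

\section{Response of a Mach-Zehnder interferometer inside two Fabry-Perot cavities}\label{cavity}

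Fix $\nu$ and tune the interferometer to a dark fringe. The sum and the difference of the two arm fields, divided by $\sqrt2$, define a bright mode and a dark mode. Each mode connects one outer port of $A$ with one outer port of $B$. The arms have equal lengths, so if their phases are $\bar\phi\pm\delta$, one pass acts on the two modes as a common delay times
\begin{equation}\label{pass}
e^{i\bar\phi}
\begin{pmatrix}\cos\delta& i\sin\delta\\ i\sin\delta&\cos\delta\end{pmatrix}.
\end{equation}
We close each of the four ports with a mirror at a short distance $l_0$ from its beam splitter. This creates two Fabry-Perot cavities with the one-way time
\begin{equation}
\tau=(L+2l+2l_0)/c,\qquad \psi=e^{i\Omega\tau}.
\end{equation}

The bright mode forms the \emph{pump cavity}. It is resonant, has an input mirror of amplitude transmittance $T_p\ll1$, and ends in a perfect reflector. The mean amplitude is then the same in both directions. It equals $\cA\simeq2\cA_0/T_p$, where $\cA_0$ is the laser amplitude. We take $\cA$ real and normalize it so that $\cA^2$ is a photon flux.

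The dark mode forms the \emph{signal cavity}. Both of its mirrors have amplitude transmittance $T$ and reflectivity $r=\sqrt{1-T^2}$. Both are shifted by a quarter wavelength relative to the pump mirrors, so they reflect with the coefficient $-r$. The two waves leaving this cavity go to balanced homodyne detectors.

The dark mode has zero mean amplitude. To first order, Eq.~(\ref{pass}) feeds it only with $i\delta$ times the \emph{mean} pump amplitude. Laser noise and the motion of the laser and pump mirrors therefore stay in the bright mode. The motion of the signal mirrors and detectors, and the noise of the local oscillators, multiply a vanishing mean field. None of these quantities appears in the equations below.

Let $f_\pm$ be the dark-mode waves starting from the signal mirrors in the directions $A\to B$ and $B\to A$, and let $g_\pm$ be the same waves on arrival. Denote the vacuum inputs at the two ends by $v_{A,B}$ and the outputs by $o_{A,B}$. Then
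\begin{subequations}\label{bc}
\begin{gather}
g_\pm=\psi f_\pm+i\cA\psi^{1/2}\delta_\pm,\\
f_+=-rg_-+Tv_A,\qquad o_A=Tg_-+rv_A,\\
f_-=-rg_++Tv_B,\qquad o_B=Tg_++rv_B .
\end{gather}
\end{subequations}
Introduce $g=(g_--g_+)/\sqrt2$, $v=(v_A-v_B)/\sqrt2$ and $o=(o_A-o_B)/\sqrt2$. They obey the closed equations
\begin{equation*}
g=\psi(rg-Tv)+i\cA\psi^{1/2}\frac{\delta_--\delta_+}{\sqrt2},
\qquad o=Tg+rv,
\end{equation*}
whose solution is
\begin{equation}\label{o}
o=\frac{r-\psi}{1-r\psi}\,v
+\frac{iT\cA\psi^{1/2}}{1-r\psi}\,\frac{\delta_--\delta_+}{\sqrt2}.
\end{equation}
The quarter-wave shift has placed the resonance at $\Omega=0$ on the difference $\delta_--\delta_+$, which is the quantity needed in Eq.~(\ref{Ct}).

All detectors measure the phase quadrature
\begin{equation*}
o^{(p)}=\frac{o(\Omega)-o^\dag(-\Omega)}{i\sqrt2},
\end{equation*}
whose single-sided spectral density in vacuum is 1. The coefficients in Eq.~(\ref{o}) turn into their complex conjugates under $\Omega\to-\Omega$, so the quadratures do not mix. Restoring the label $\nu$, we have $\delta_\pm^{\nu=1}-\delta_\pm^{\nu=-1}=2\Phi_\pm$. The photocurrent combination $Y=(o^{(p)}_{\nu=1}-o^{(p)}_{\nu=-1})/\sqrt2$ is therefore
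\begin{equation}\label{Y}
Y=V+K(\Phi_--\Phi_+),\qquad
K=\frac{\sqrt2\,T\cA\,\psi^{1/2}}{1-r\psi}.
\end{equation}
The vacuum term $V$ has unit spectral density because $|r-\psi|=|1-r\psi|$.

\section{Displacement exclusion in the complete configuration}\label{exclusion}

We operate each monitor as a tuned dual-recycled Michelson interferometer on a dark fringe. Let $\cA_m$ be its bright-mode amplitude, and let $T_m$ and $r_m$ describe its signal mirror. Its round-trip time is $\tau_m=2(l_m+l_0)/c$, and $\psi_m=e^{i\Omega\tau_m}$. Laser noise is absent for the same reason as before. The dark mode obeys
\begin{equation*}
g=\psi_m(r_mg+T_mv)+i\cA_m\psi_m^{1/2}\delta,\quad o=T_mg-r_mv .
\end{equation*}
Solving these equations and combining $\nu=\pm1$ as above gives
\begin{equation}\label{Ym}
Y_{a,b}=V_{a,b}+K_mM_{a,b},\qquad
K_m=\frac{2T_m\cA_m\psi_m^{1/2}}{1-r_m\psi_m}.
\end{equation}
The terms $V$, $V_a$ and $V_b$ are independent and have unit spectral density.

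Equations (\ref{Ct}), (\ref{Y}) and (\ref{Ym}) now give the output of the detector:
\begin{align}
C_{\rm DFI}&=\frac YK+2i\sigma\sin\beta\,\frac{Y_a-Y_b}{K_m}\nonumber\\
&=\cH h+\frac VK+2i\sigma\sin\beta\,\frac{V_a-V_b}{K_m}.\label{CDFI}
\end{align}
Only the GW and the incoming vacuum remain. We have used no equation of motion for the mirrors, so the cancellation includes quantum back action. The single-sided strain noise is, at every frequency,
\begin{equation}\label{Sexact}
S_h=\frac1{|\cH|^2}\left(\frac1{|K|^2}
+\frac{8\sigma^2\sin^2\beta}{|K_m|^2}\right).
\end{equation}
At low frequency, $|K|$ exceeds its single-pass value $\sqrt2\cA_0$ by the factor $4/(TT_p)$.

The two pump cavities store the energy $\cE_c=4\hbar\omega_0\cA^2\tau$, and the four monitors store $\cE_m=4\hbar\omega_0\cA_m^2\tau_m$. Choose a common half-bandwidth $\gamma=T^2/2\tau=T_m^2/2\tau_m$. For $\gamma\tau\ll1$ and $\Omega\tau\ll1$,
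\begin{equation*}
|K|^2\simeq\frac{\cE_c\gamma}{\hbar\omega_0\tau^2(\gamma^2+\Omega^2)},\qquad
\frac{|K_m|^2}{|K|^2}\simeq\frac{2\cE_m\tau^2}{\cE_c\tau_m^2}.
\end{equation*}
Using Eq.~(\ref{Hlow}), we obtain
\begin{gather}
S_h\simeq\frac{\hbar(\gamma^2+\Omega^2)}{\omega_0\cE_c\gamma}
\left(\frac c{\Omega R}\right)^4\frac{1+\Delta}{\kappa^2},\label{Sapp}\\
\kappa=\frac{L+2d/3}{L+2l+2l_0},\qquad
\Delta=\left(\frac{\sigma\Omega\tau_mL}{c\tau}\right)^2\frac{\cE_c}{\cE_m}.
\label{kappa}
\end{gather}
The first factor in Eq.~(\ref{Sapp}) is the shot noise of a tuned Michelson detector with stored energy $\cE_c$ and half-bandwidth $\gamma$ \cite{Kimble}. The monitor contribution $\Delta$ is negligible once $\cE_m/\cE_c\gg(\Omega\tau_m)^2$. The geometric factor $\kappa$ tends to 1 as $L/R\to\infty$ at fixed $\theta$.

Earlier geometries can be compared through $\kappa$. The octahedron of Ref.~\cite{Chen}, if equipped with the cavities of Sec.~\ref{cavity}, has $\kappa^2=1/18$ for $l_0\to0$.

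In the scheme of Ref.~\cite{RV}, each cavity extends a distance $R=c\tau_0$ across the GW direction. For equal transmittances $T_0$, its final combination has vacuum noise of spectral density 2 and a signal of magnitude
\begin{equation*}
\frac{T_0A_{in}\,kR\,(\Omega\tau_0)^2}{2\tau_0|\gamma-i\Omega|}\,h,
\qquad \gamma=\frac{T_0^2}{2\tau_0}.
\end{equation*}
Its four circulating waves of amplitude $A_{in}$ store the energy $8\hbar\omega_0A_{in}^2\tau_0$. This gives Eq.~(\ref{Sapp}) with $\Delta=0$ and $\kappa^2=1/32$, provided the local oscillators are noiseless.

At equal $R$, energy and bandwidth, long arms thus lower the noise power by factors approaching 18 and 32. Part of the gain remains if the whole apparatus must fit in a sphere of radius $R_0$. The choice $L=0.8R_0$, $d=0.6R_0$, $R^2=0.84R_0^2$ and $l_0\to0$ gives $\kappa R^2>R_0^2/3$. The two improvement factors then exceed 2 and $32/9$.

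\section{Sensitivity limit for an arbitrary network}\label{limit}

By a \emph{passive network} we mean a finite set of pointlike nodes joined by directed single-mode beams in vacuum, which we call links. Each node scatters its incoming beams instantaneously, by a fixed unitary matrix. An external input is either vacuum or a laser of mean frequency $\omega_0$, described by a coherent state with added classical noise. An external output is either discarded or sent to a photodiode. Local oscillators are beams of the network. This model covers cavities of any number and detuning, optical loss, filter cavities, and small rigid platforms.

A \emph{readout} is a sum of linearly filtered photocurrents. It is \emph{noise-free} if its transfer functions from every node displacement and from every laser phase vanish. An optimal combination of several noise-free readouts is again such a readout.

Choose the $z$ axis along the GW direction. Link $e$ has length $\ell_e$, direction $\mathbf n_e$ and photon flux $|\cA_e|^2$. Define
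\begin{equation}
\eta_e=1-n_{e,z},\qquad
\cE_*=\frac{\hbar\omega_0}{c}\sum_e\eta_e|\cA_e|^2\ell_e .
\end{equation}
The quantity $\cE_*$ never exceeds twice the stored energy $\cE$. It equals $\cE$ if the light has no net momentum along $z$, as is the case for standing waves.

\medskip
\noindent\textbf{Theorem.} \emph{Let a passive network lie within distance $R$ of the $z$ axis. For any linear GW polarization and any noise-free readout,}
\begin{equation}\label{sum}
\int_0^\infty\frac{d\Omega}{2\pi}
\left(\frac{c}{\Omega R}\right)^4\frac{1}{S_h(\Omega)}
\le\frac{\omega_0\cE_*}{4\hbar}.
\end{equation}
\emph{The constant $1/4$ cannot be reduced.}
\medskip

The proof uses no long-wave or high-finesse approximation for the inequality. If the readout is noise-free only in some band, the same proof bounds the integral over that band.

\emph{Step 1: the part of the GW that imitates noise.} Write $h_{ij}=\epsilon_{ij}h(u)$ with $u=t-z/c$. The tensor $\epsilon_{ij}$ is transverse, with nonzero eigenvalues $\pm1$. Put $Q=\epsilon_{ij}x^ix^j$, so that $|Q|\le R^2$ on the network. Along a ray we have $du/ds=\eta/c$ and $d^2Q/ds^2=2\epsilon_{ij}n^in^j$. Direct differentiation then verifies the identity
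\begin{gather}
\frac12h_{ij}n^in^j=\frac{d}{ds}\big(\mathbf n\cdot\bxi^{\rm gw}-c\vartheta\big)
+\frac{\eta^2Q}{4c^2}\,\ddot h,\label{identity}\\
\xi^{\rm gw}_i=\frac h2\,\epsilon_{ij}x^j+\frac{\dot hQ}{4c}\,\delta_{iz},
\qquad \vartheta=\frac{\dot hQ}{4c^2}.\nonumber
\end{gather}
This is the familiar passage to the local Lorentz gauge \cite{Rakhmanov,TV}, written for a single ray.

The fields $\bxi^{\rm gw}$ and $\vartheta$ do not depend on $\mathbf n$, so they are the same for all links at a node. In Eq.~(\ref{link}), $\bxi^{\rm gw}$ simply adds to the node displacements. The term with $\vartheta$ adds the phase $-\omega_0[\vartheta_{p'}(t)-\vartheta_p(t-\ell/c)]$. We remove it by multiplying all fields at each node $p$ by $e^{i\omega_0\vartheta_p(t)}$. This commutes with the scattering matrices and leaves the photocurrents unchanged. Its only first-order effect is to shift the laser phases.

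A noise-free readout senses neither contribution. Its GW response can therefore be calculated with all nodes at rest, keeping only the last term of Eq.~(\ref{identity}).

\emph{Step 2: photon balance.} Let $\alpha_e$ be the sideband amplitude generated by that term. We absorb the constant propagation phases into the node matrices. In the variables $(u,s)$ the transport operator $\partial_t+c\partial_s$ becomes $\eta_e\partial_u+c\partial_s$, so
\begin{equation}\label{transport}
(\eta_e\partial_u+c\,\partial_s)\,\alpha_e
=i\cA_e\frac{\omega_0\eta_e^2Q}{4c^2}\,\ddot h(u).
\end{equation}
We find the impulse response by setting $\ddot h=\delta(u)$, with $\alpha_e=0$ for $u<0$. Links with $\eta_e=0$ have no source. On the others,
\begin{equation}\label{kick}
\alpha_e(0^+,s)=i\cA_e\frac{\omega_0\eta_eQ}{4c^2}.
\end{equation}
Define the nonnegative quantity
\begin{equation*}
\mathcal N(u)=\sum_e\frac{\eta_e}{c}\int_0^{\ell_e}|\alpha_e|^2ds .
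\end{equation*}
For $u>0$, Eq.~(\ref{transport}) shows that $d\mathcal N/du$ is the total flux $|\alpha_e|^2$ entering the links minus the total flux leaving them. At a given node, equal $u$ means equal time. Unitarity of the nodes therefore gives $d\mathcal N/du=-\sum_j|\alpha_j(u)|^2$, where $j$ runs over the external outputs.

We integrate over $u$, insert Eq.~(\ref{kick}), and use $\eta_e^2\le4$ and $Q^2\le R^4$:
\begin{align}
\sum_j\int|\alpha_j(u)|^2du
&\le\sum_e\frac{\omega_0^2|\cA_e|^2\eta_e^3}{16c^5}\int_0^{\ell_e}Q^2ds
\nonumber\\
&\le\frac{R^4}{c^4}\,\frac{\omega_0\cE_*}{4\hbar}.\label{balance}
\end{align}

\emph{Step 3: shot noise.} Photodiode $j$ measures the quadrature selected by the phase $\chi_j$ of its mean field. Let the readout weight this quadrature by $F_j(\Omega)$. Its signal is
\begin{equation*}
-\Omega^2h\sum_jF_j\,
\frac{e^{-i\chi_j}\alpha_j(\Omega)+e^{i\chi_j}\alpha_j^*(-\Omega)}{\sqrt2},
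\end{equation*}
where $\alpha_j(\Omega)$ is the Fourier transform in $t$ of the impulse response.

The readout contains no displacement operator, so its noise can also be calculated with the nodes at rest. The network then maps vacuum to vacuum. Hence the noise spectral density is at least $\sum_j|F_j|^2$, and classical intensity noise can only increase it. The Cauchy-Schwarz inequality gives
\begin{equation}
\frac1{\Omega^4S_h}\le\sum_j\big(|\alpha_j(\Omega)|^2+|\alpha_j(-\Omega)|^2\big).
\end{equation}
Integrating over $\Omega>0$ and applying Parseval's theorem and Eq.~(\ref{balance}), we obtain Eq.~(\ref{sum}).

\emph{Step 4: sharpness.} Take the detector of Sec.~\ref{exclusion}, with its lasers and photodiodes near the axis. The energy in its input and local-oscillator beams can be made an arbitrarily small fraction of $\cE_c$. The remaining light forms standing waves, so $\cE_*\to\cE_c+\cE_m$.

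Fix the geometry and the energies, substitute $\Omega=\gamma w$, and let $\gamma\to0$. By Eqs.~(\ref{Hexact}) and (\ref{Sexact}), for each $w>0$,
\begin{equation*}
\left(\frac c{\Omega R}\right)^4\frac\gamma{S_h}\ \longrightarrow\
\frac{\kappa^2\omega_0\cE_c}{\hbar(1+w^2)} .
\end{equation*}
By Fatou's lemma, the lower limit of the integral in Eq.~(\ref{sum}) is at least $\kappa^2\omega_0\cE_c/4\hbar$. Taking $\cE_m/\cE_c\to0$ and $L/R\to\infty$ brings the ratio of the two sides of Eq.~(\ref{sum}) arbitrarily close to 1. This completes the proof.

The inequalities in Eq.~(\ref{balance}) also explain the geometry. They become equalities when the light travels parallel to the GW direction, at the largest available value of $|Q|$. The long sections of our arms do exactly this.

\section{Conclusion}\label{conclusion}

We have shown that resonant gain is compatible with the exact cancellation of laser noise and of the displacements of all optical elements, each moving independently. The output is given by Eq.~(\ref{CDFI}) and its noise by Eq.~(\ref{Sexact}). The power build-up and the bandwidth are set by different mirrors and can be chosen separately.

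We have not improved the exponent in the $\Omega^2$ response. The sum rule (\ref{sum}) shows that no passive network can do so at the lowest frequencies, and it fixes the best possible coefficient, which our detector approaches. The remaining penalty is severe on Earth: for $R=2$~km at 100~Hz, $(\Omega R/c)^2\simeq2\times10^{-5}$. No arrangement of passive cavities removes this factor at fixed stored energy and bandwidth.

The construction assumes thin lossless optics, equal arms and a perfect dark fringe. It does not cancel substrate noise, or surface deformations that differ between beam spots. The bound allows loss and asymmetry, but does not cover squeezed inputs or active elements.

The bound is sharp for a given source direction and transverse radius. For an apparatus confined to a sphere of radius $R_0$, our explicit example is within a factor of 3 of it in amplitude. The optimal constant for a sphere, and the optimum averaged over source directions, remain open.

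\appendix

\section{Derivation of the GW response}\label{appA}

Let $h_{xy}=he^{-i\Omega t+iqz}$. Then $h_{ij}n^in^j=2n_xn_yh_{xy}$. The factor $2n_xn_y$ equals $\mu\nu\sin^2\theta$ on the oblique sections and $\mu\nu(1-\sigma^2)$ on the monitor arms. It vanishes on the long sections.

Take a point of an oblique section at distance $s$ from its folding mirror. It has $|z|=L/2+s\cos\theta$, and light that crosses $z=0$ at $t=0$ passes it at $c|t|=L/2+s$. The signs of $z$ and $t$ agree for the direction $A\to B$ and are opposite for $B\to A$. Adding the two oblique sections gives
\begin{equation*}
H_\pm=kh\sin^2\theta\int_0^l
\cos\big[(\beta+qs)\mp(\beta+qs\cos\theta)\big]ds .
\end{equation*}
A point of a monitor arm at distance $s$ from mirror $a$ or $b$ has $z=\mp(L/2-\sigma s)$. Light passes it a time $s/c$ before and after the reflection. Hence
\begin{equation*}
H_{a,b}=kh(1-\sigma^2)\int_0^{l_m}e^{\mp i(\beta-\sigma qs)}\cos qs\,ds .
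\end{equation*}
Substitution into Eq.~(\ref{Ct}) yields Eq.~(\ref{Hexact}).

Now use $l\sin\theta=l_m\cos(\theta/2)=R$ and $l\cos\theta=d$. To order $q^2$, the two terms of Eq.~(\ref{Hexact}) are
\begin{gather*}
-kq^2\Big[\tfrac12L^2R\sin\theta+\tfrac12LR^2(1+\cos\theta)+\tfrac23R^2d\Big],\\
+kq^2\Big[\tfrac12L^2R\sin\theta-\tfrac12LR^2(1-\cos\theta)\Big].
\end{gather*}
Their sum is Eq.~(\ref{Hlow}).

For a general wave, expand $h_{ij}$ in space about the origin. The combination $\tilde C$ is odd under each of the three coordinate reflections and is symmetric under $x\leftrightarrow y$. Up to third spatial derivatives it must therefore have the form
\begin{equation*}
\tilde C=c_1(\Omega)\,\partial_zh_{xy}
+c_2(\Omega)\,(\partial_xh_{yz}+\partial_yh_{xz}).
\end{equation*}
Apply this to the test field $h_{ij}=2f\,\partial_i\partial_jW$, with $f=e^{-i\Omega t}$ and $W=xyz$. With primes denoting $d/ds$,
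\begin{equation*}
\tfrac12h_{ij}n^in^j=(fW'-f'W)'-q^2fW .
\end{equation*}
The term $fW'$ acts as a displacement and cancels in $\tilde C$. The term $f'W$ is continuous at the mirrors and vanishes on the axis, where every path begins and ends. Thus $c_1+2c_2=O(q^2)$. Fixing $c_1$ from Eq.~(\ref{Hlow}) gives Eq.~(\ref{pattern}), with corrections of order $q^3$.

\section{Laser noise in collinear and cross-shaped schemes}\label{appB}

We use the notation of Ref.~\cite{RV}, where $T_{1,2}$ and $R_{1,2}$ describe the two mirrors of one cavity, and put $\rho=R_1R_2$. The laser fluctuation enters the two detected waves with the coefficients
\begin{equation*}
D_1=\frac{T_1T_2\psi^2}{1-\rho\psi^2},\qquad
D_2=\frac{R_2\psi^2-R_1}{1-\rho\psi^2}.
\end{equation*}
The GW and the displacements enter them in the ratio $T_2:T_1R_2$. This differs from $D_1:D_2$, which is the basis of the cancellation proposed there.

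If the same laser supplies the local oscillators, its phase noise also rotates the homodyne reference. For phase noise, $D_i(\Omega)$ must then be replaced by $D_i(\Omega)-D_i(0)$. These differences are
\begin{equation*}
\frac{T_1(\psi^2-1)}{(1-\rho)(1-\rho\psi^2)}\times\big(T_2,\ T_1R_2\big).
\end{equation*}
They stand in the same ratio as the signal, so a combination that removes the phase noise also removes the GW. This agrees with the theorem of Ref.~\cite{CK} on collinear layouts.

The same conclusion holds whenever the nodes are connected as a tree, including the cross of Ref.~\cite{TV} with each platform treated as one node. Let $w_e$ be the transfer function from the phase of link $e$ to a noise-free readout. By Step 1 of Sec.~\ref{limit}, the readout is insensitive to arbitrary $\bxi_p$ and $\vartheta_p$. This gives, at each node, the conditions of Ref.~\cite{CK}:
\begin{equation*}
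\sum_{e\ {\rm in}}w_e\,(1,\mathbf n_e)
=\sum_{e\ {\rm out}}w_e\,e^{iq\ell_e}(1,\mathbf n_e).
\end{equation*}
At a node with a single neighbor, the incoming and outgoing directions are opposite. The total weight in each direction must then vanish, and that arm contributes no signal. Removing such nodes one at a time exhausts a tree. A noise-free detector therefore needs closed loops of arms, such as the Mach-Zehnder loops used here.

\begin{thebibliography}{99}
\bibitem{Abbott} B.~P.~Abbott \emph{et al.}, Phys. Rev. Lett. \textbf{116}, 061102 (2016).
\bibitem{Kimble} H.~J.~Kimble, Yu.~Levin, A.~B.~Matsko, K.~S.~Thorne, and S.~P.~Vyatchanin, Phys. Rev. D \textbf{65}, 022002 (2001).
\bibitem{KC} S.~Kawamura and Y.~Chen, Phys. Rev. Lett. \textbf{93}, 211103 (2004).
\bibitem{CK} Y.~Chen and S.~Kawamura, Phys. Rev. Lett. \textbf{96}, 231102 (2006).
\bibitem{Chen} Y.~Chen, A.~Pai, K.~Somiya, S.~Kawamura, S.~Sato, K.~Kokeyama, R.~L.~Ward, \emph{et al.}, Phys. Rev. Lett. \textbf{97}, 151103 (2006).
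\bibitem{Kokeyama} K.~Kokeyama \emph{et al.}, arXiv:0906.1120.
\bibitem{Wang} Y.~Wang \emph{et al.}, arXiv:1306.3865.
\bibitem{RV} A.~A.~Rakhubovsky and S.~P.~Vyatchanin, arXiv:0811.3297.
\bibitem{TV} S.~P.~Tarabrin and S.~P.~Vyatchanin, arXiv:0904.3296.
\bibitem{Vyat} S.~P.~Vyatchanin, arXiv:0808.3445.
\bibitem{Nishizawa} A.~Nishizawa, S.~Kawamura, and M.~Sakagami, arXiv:0805.0102.
\bibitem{Gefen} T.~Gefen, R.~Tarafder, R.~X.~Adhikari, and Y.~Chen, Phys. Rev. Lett. \textbf{132}, 020801 (2024).
\bibitem{neutron} A.~Nishizawa \emph{et al.}, Phys. Rev. D \textbf{105}, 124017 (2022).
\bibitem{Wu} H.~Wu, X.~Fan, and L.~Chen, arXiv:2610.21112.
\bibitem{Meers} B.~J.~Meers, Phys. Rev. D \textbf{38}, 2317 (1988).
\bibitem{Mizuno} J.~Mizuno, Ph.D. thesis, Universit\"at Hannover (1995).
\bibitem{EQL} V.~B.~Braginsky, M.~L.~Gorodetsky, F.~Ya.~Khalili, and K.~S.~Thorne, arXiv:gr-qc/9907057.
\bibitem{Pang} B.~Pang and Y.~Chen, arXiv:1903.09378.
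\bibitem{Rakhmanov} M.~Rakhmanov, Phys. Rev. D \textbf{71}, 084003 (2005).
\end{thebibliography}

\end{document}
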